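\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divisor}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\Qtr}{\mathbb{Q}_{\mathrm{tr}}}
\newcommand{\W}{\mathcal{W}}

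\title{On temperedness of amenable Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Ovcharenko's theorem that amenable Laurent polynomials in \(n \leqslant 4\) variables are tempered. The obstruction to extending the toric-coordinate symbol factors through a mixed Tate motive and vanishes for weight reasons. The argument applies to every smooth model of the polynomial. We also construct the log Calabi--Yau compactification. For \(n = 4\) this construction reads the normal crossing hypothesis as including the toric boundary, and we show by an example that otherwise the compactification need not exist.
\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry attaches to a Fano variety a pencil of Calabi--Yau varieties, which is usually presented by the level sets of a Laurent polynomial \(p\) on the torus \(T = \Gm^n\). By a \emph{smooth model} of \(p\) we mean a smooth quasi-projective variety \(Y\) containing \(T\) as a dense open subset, such that \(p\) extends to a proper morphism \(Y \to \Aff^1\). The polynomial is \emph{tempered} if the toric-coordinate symbol
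\[
  \xi = \{x_1, \ldots, x_n\} \in \CH^n(T, n)_{\QQ} = \HM^n(T, \QQ(n))
\]
extends to \(\HM^n(Y, \QQ(n))\). This property underlies the approach of Golyshev--Kerr--Sasaki to Ap\'ery constants of Fano varieties (see~\cite{GKS}).

In two variables temperedness is decided by the roots of the edge polynomials (see~\cite{RV}). Doran and Kerr extended the symbol for \(n \leqslant 4\) under regularity assumptions, provided that its residues on the faces vanish; the use of totally real fields for \(n = 4\) goes back to them (see~\cite[Section~3]{DK}). Da Silva checked the vanishing of residues for Minkowski polynomials (see~\cite{dS}). Ovcharenko introduced the larger class of \emph{amenable} polynomials, and the main theorem of~\cite{Ovc} asserts that they admit log Calabi--Yau compactifications and are tempered.

Amenability requires the zero divisor of each face polynomial to have simple normal crossings. One may ask this of the divisor alone, which is the literal wording of~\cite{Ovc}, or of its union with the toric boundary. We use the word \emph{amenable} in the first, weaker sense, and call \(p\) \emph{transverse to the boundary} in the second case (see Subsection~\ref{subsection:amenable}).

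\begin{theorem}[cf.~{\cite[Theorem~1.1]{Ovc}}]\label{theorem:amenable}
  Let \(p\) be an amenable Laurent polynomial in \(n \leqslant 4\) variables, defined over a totally real number field if \(n = 4\).
  \begin{enumerate}
  \item The symbol \(\xi\) extends to every smooth model of \(p\).
  \item Suppose that \(n \leqslant 3\), or that \(p\) is transverse to the boundary. Then \(p\) has a weak log Calabi--Yau compactification \(f \colon \W \to \PP^1\) which is smooth outside \(\W_0 = f^{-1}(\infty)\), and smooth everywhere if \(p\) is strictly amenable. By~\textup{(1)}, the symbol extends to \(\HM^n(\W \setminus \W_0, \QQ(n))\).
  \end{enumerate}
\end{theorem}

Under the stronger reading this is the whole of Ovcharenko's theorem, and the field need not be abelian. Under the literal reading we obtain temperedness in full, but for \(n = 4\) part~(2) says less than~\cite{Ovc} does. Some restriction is unavoidable, because the literal existence statement is false.

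\begin{proposition}[see Appendix~\ref{appendix:example}]\label{proposition:example}
  The Laurent polynomial
  \[
    p = \frac{(1 + y + z + yw)^2 \, \bigl((1 - x)^2 + (1 + x)(z + w)\bigr)}{xyzw}
  \]
  is strictly amenable, but has no weak log Calabi--Yau compactification.
\end{proposition}

\begin{remark}
  Some of the examples in~\cite[Appendix~B]{Ovc} are not transverse to the boundary. Theorem~\ref{theorem:amenable}(1) applies to them, and we make no claim about their compactifications.
\end{remark}

We deduce temperedness from the following criterion, which assumes neither reflexivity nor non-degeneracy, and holds in five variables as well. A variety is called \emph{Tate} if its motive with compact supports is mixed Tate.

\begin{theorem}\label{theorem:tate}
  Let \(p\) be a Laurent polynomial in \(n \leqslant 5\) variables over a number field \(k\), which is totally real if \(n \geqslant 4\). Suppose that the origin is interior to the Newton polytope, that all roots of the edge polynomials are roots of unity, and that the zero locus of the polynomial of each proper face is Tate over \(k\). Then \(\xi\) extends to every smooth model of~\(p\).
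\end{theorem}

The proof in~\cite{Ovc} follows the residues of \(\xi\) through the coniveau and local-global spectral sequences. It then computes higher Chow groups face by face, using the classification of real rational surfaces. All this takes place on the closure of the graph of \(p\), which is treated there as a smooth variety with normal crossing boundary.

Our argument needs none of these steps, and no information about the boundary of \(Y\). Let \(X\) be a toric compactification of \(T\) with boundary \(D\), and let \(B \subset D\) be the base locus of the pencil. Resolving the pencil does not change \(X \setminus B\), and it sends \(D \setminus B\) to the fibre over infinity. Hence the obstruction to extending \(\xi\) factors through a motive supported on \(B\), which is mixed Tate. A comparison of weights leaves two possible contributions: the roots of the edge polynomials in \(\overline{\QQ}{}^{\times} \otimes \QQ\), and classes in \(K_3(k)_{\QQ}\). Both are zero.

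Pairs of the form \((X \setminus B, D \setminus B)\) are familiar from the theory of multiple zeta values (see~\cite{GM}). The two filtrations we use are the weight filtration of Tate motives (see~\cite{Lev}) and Bondarko's Chow weight filtration (see~\cite{Bon,Wil}). The decomposition of a hypersurface of width one in Lemma~\ref{lemma:faces} is taken from~\cite[Section~4]{Ovc}. The compactification is obtained by Przyjalkowski's method (see~\cite[Proposition~26]{Prz} and~\cite[Proposition~3.6]{DHKOP}). It is quoted without proof in~\cite{Ovc}; in view of Proposition~\ref{proposition:example} we include a proof.

\begin{structure}
  Section~\ref{section:preliminaries} contains the definitions and the standard facts on motives. We prove Theorem~\ref{theorem:tate} in Section~\ref{section:proof-tate} and Theorem~\ref{theorem:amenable} in Section~\ref{section:proof-amenable}. Appendix~\ref{appendix:example}, which is not used elsewhere, proves Proposition~\ref{proposition:example}.
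\end{structure}

\section{Preliminaries}\label{section:preliminaries}

\subsection{Amenable Laurent polynomials}\label{subsection:amenable}

In this subsection we recall the definitions of~\cite{Ovc}. Let \(\Delta\) be the Newton polytope of \(p\). A face \(\delta\) defines a projective toric variety \(\PP_{\delta}\) with dense torus \(T_{\delta}\). The terms of \(p\) lying on \(\delta\) form the \emph{face polynomial} \(p_{\delta}\). Up to a monomial it is a function on \(T_{\delta}\), and we denote its reduced zero locus by \(Z_{\delta}\). A Laurent polynomial has \emph{width one} if, up to a monomial and in suitable toric coordinates, it equals \(Fy + G\), where \(F\) and \(G\) are non-zero and do not involve \(y\).

\begin{definition}
  The polynomial \(p\) is \emph{amenable} if \(\Delta\) is reflexive of dimension \(n \leqslant 4\), and every proper face \(\delta\) of positive dimension satisfies the following conditions.
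  \begin{enumerate}
  \item[(A1)] The polynomial \(p_{\delta}\) is a product of polynomials of width one, and each lattice point of \(\delta\) is a sum of lattice points of their Newton polytopes.
  \item[(A2)] If \(\delta\) is an edge, then \(p_{\delta}\) is a product of cyclotomic polynomials.
  \item[(A3)] Away from the torus-fixed points, \(\PP_{\delta}\) is smooth and the closure \(\overline{Z}_{\delta}\) is a simple normal crossing divisor.
  \item[(A4)] If \(n = 4\), the geometrically irreducible factors of \(p_{\delta}\) are defined over the field of definition of \(p_{\delta}\), and the components of all intersections of their zero loci are rational over this field. Each factor has the form \(Fy + G\) with \(\{F = G = 0\}\) totally reducible over \(\mathbb{R} \cap \overline{\QQ}\).
  \end{enumerate}
  It is \emph{strictly amenable} if, in addition, the dual polytope has a fine regular star triangulation with smooth fan, so that \(\PP_{\Delta}\) has a projective toric crepant resolution. We call \(p\) \emph{transverse to the boundary} if (A3) holds for the union of \(\overline{Z}_{\delta}\) with the toric boundary of~\(\PP_{\delta}\).
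\end{definition}

Note that \(\overline{Z}_{\delta}\) meets an orbit \(T_{\tau} \subset \PP_{\delta}\) in \(Z_{\tau}\). In particular, it contains no fixed point.

\begin{definition}
  A \emph{weak log Calabi--Yau compactification} of \(p\) is a projective variety \(\W \supset T\) with a morphism \(f \colon \W \to \PP^1\) extending \(p\), such that \(-K_{\W} \sim f^{-1}(\infty)\), the general fibre is smooth, and the singularities of \(\W\) are toric, \(\QQ\)-factorial, terminal and of codimension at least~\(4\).
\end{definition}

\begin{notation}\label{notation:toric}
  Suppose that the origin is interior to \(\Delta\). Let \(X\) be a projective toric variety whose fan refines that of \(\PP_{\Delta}\), and put \(D = X \setminus T\). Then \(p = \sigma / t\), where \(\sigma\) and \(t\) are sections of the line bundle defined by \(\Delta\), and the zero set of \(t\) is \(D\). We write \(B = \{\sigma = t = 0\}\). Each orbit \(O \subset D\) lies over some \(T_{\delta}\), and
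  \begin{equation}\label{equation:orbit}
    (O, \, B \cap O) \simeq (T_{\delta} \times \Gm^r, \, Z_{\delta} \times \Gm^r).
  \end{equation}
  Thus \(B\) contains no orbit.
\end{notation}

\subsection{Tate motives}\label{subsection:motives}

We work in Voevodsky's triangulated category of geometric motives over a number field \(k\), with rational coefficients. The motives \(M(Z)\) and \(M^c(Z)\) of a variety are represented by the presheaves \(\Qtr(Z) \subset \Qtr^c(Z)\) of finite and quasi-finite correspondences. These agree if \(Z\) is proper, and the second is contravariant for open embeddings. We use four standard facts (see~\cite[Section~4]{Voe} or~\cite{MVW}, and~\cite{Bor} for the vanishing in the last one).
\begin{enumerate}
\item[(M1)] For a closed subset \(Z' \subset Z\) there is an exact triangle \(M^c(Z') \to M^c(Z) \to M^c(Z \setminus Z')\). Moreover, \(M^c\) takes products to tensor products, and \(M^c(\Aff^1) = \QQ(1)[2]\).
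\item[(M2)] If \(Z\) is quasi-projective of pure dimension \(d\), and \(a \geqslant 0\), then
  \[
    \Hom(\QQ(a)[b], M^c(Z)) = \CH^{d - a}(Z, b - 2a)_{\QQ}.
  \]
  In particular, this group is zero for \(b < 2a\).
\item[(M3)] If \(Z\) is smooth of pure dimension \(d\), then \(M(Z)\) is dual to \(M^c(Z)(-d)[-2d]\), and \(\Hom(M(Z), \QQ(a)[b]) = \HM^b(Z, \QQ(a))\).
\item[(M4)] The group \(\Hom(\QQ, \QQ(a)[b])\) is \(\QQ\) for \(a = b = 0\). Otherwise it vanishes unless \(a \geqslant 1\) and \(b = 1\). If \(k\) is totally real, it also vanishes for \((a, b) = (2, 1)\).
\end{enumerate}

We say that a motive is \emph{built from} a collection of objects if it is a finite iterated extension of them; no further shifts are allowed. A motive is \emph{Tate} if it is built from the \(\QQ(a)[b]\), where \(a, b \in \mathbb{Z}\), and a variety \(Z\) is \emph{Tate} if \(M^c(Z)\) is. By (M1), if two of \(Z\), \(Z'\), \(Z \setminus Z'\) are Tate, then so is the third. Hence split toric varieties are Tate, and a finite union of closed subsets is Tate if they and all their intersections are.

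\begin{lemma}\label{lemma:sorting}
  Let \(\mathcal{P}\) and \(\mathcal{R}\) be collections of motives with \(\Hom(P, R[1]) = 0\) for all \(P \in \mathcal{P}\) and \(R \in \mathcal{R}\). If \(N\) is built from \(\mathcal{P} \cup \mathcal{R}\), then there is an exact triangle \(N' \to N \to N''\) with \(N'\) built from \(\mathcal{P}\) and \(N''\) built from \(\mathcal{R}\).
\end{lemma}

\begin{proof}
  Two consecutive pieces in the wrong order form a split extension, so the octahedral axiom allows us to interchange them.
\end{proof}

\begin{lemma}\label{lemma:supports}
  Let \(V\) be a smooth projective toric variety, and let \(Z \subsetneq V\) be a closed Tate subset. Then \(N = \Qtr(V) / \Qtr(V \setminus Z)\) is built from \(\QQ(1)[2]\) and the \(\QQ(a)[b]\) with \(a \geqslant 2\).
\end{lemma}

\begin{proof}
  The motive \(N\) is Tate by (M1) and (M3). The group \(\Hom(N, \QQ(a)[b])\) is the motivic cohomology of \(V\) with supports in \(Z\). It vanishes for \(a \leqslant 0\). It also vanishes for \(a = 1\) and \(b \neq 2\), because restriction to \(V \setminus Z\) is injective on units and surjective on Picard groups.

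  Suppose that \(N\) is built from pieces of twist at least \(a\). By (M4) and Lemma~\ref{lemma:sorting} there is a triangle \(N' \to N \to N''\), where \(N'\) is built from pieces of twist greater than \(a\), and \(N''\) is a direct sum of shifts of \(\QQ(a)\). The multiplicity of \(\QQ(a)[b]\) in \(N''\) is \(\dim \Hom(N, \QQ(a)[b])\). So we can increase \(a\) until \(a = 1\), and then only \(\QQ(1)[2]\) occurs in \(N''\).
\end{proof}

\section{Proof of Theorem~\ref{theorem:tate}}\label{section:proof-tate}

Any two smooth models over \(\mathbb{C}\) are dominated by a third. Pull-back and proper push-forward along these maps do not change the restriction of a class to \(T\). So it is enough to treat one model, which we take to be defined over \(k\).

Choose \(X\) in Notation~\ref{notation:toric} to be smooth. Resolve the indeterminacy of \(p\) by a morphism \(\overline{Y} \to X\) which is an isomorphism over \(X \setminus B\), with \(\overline{Y}\) smooth and projective. Let \(Y \subset \overline{Y}\) be the preimage of \(\Aff^1\), and let \(E\) be the divisor \(Y \setminus T\). By (M2) the symbol is a morphism \(\xi \colon \QQ[n] \to M^c(T)\). We have to show that it is killed by the boundary map \(\partial \colon M^c(T) \to M^c(E)[1]\).

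\subsection*{The obstruction is supported on the base locus}

Let \(D_i\) be the components of \(D\), and put \(D_I = \bigcap_{i \in I} D_i\), with \(D_{\varnothing} = X\). Removing the \(D_i\) one at a time, we see from (M1) that restriction to \(T\) identifies the complex
\[
  K = \Bigl[ \, \bigoplus_{|I| = n} \Qtr(D_I) \to \cdots \to \bigoplus_{|I| = 1} \Qtr(D_I) \to \Qtr(X) \, \Bigr],
\]
placed in homological degrees \(|I|\), with \(M^c(T)\). Let \(K^{\circ} \subset K\) be the subcomplex with terms \(\Qtr(D_I \setminus B)\). Put \(N = K / K^{\circ}\), and denote its terms by \(N_I = \Qtr(D_I) / \Qtr(D_I \setminus B)\).

The open embedding \(X \setminus B \subset \overline{Y}\) takes \(D \setminus B\) into \(\overline{Y} \setminus Y\). Hence the composite \(\Qtr(X \setminus B) \to \Qtr(\overline{Y}) \to \Qtr^c(Y)\) kills every \(\Qtr(D_i \setminus B)\). In other words, \(K^{\circ} \to M^c(T)\) factors through \(M^c(Y)\), so its composite with \(\partial\) is zero. Therefore \(\partial \xi\) factors as
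\[
  \QQ[n] \xrightarrow{\ \bar{\xi}\ } N \longrightarrow M^c(E)[1],
\]
where \(\bar{\xi}\) is the image of \(\xi\) under \(K \to N\).

\subsection*{The edges do not contribute}

Let \(D_I \simeq \PP^1\) be an invariant curve. The terms of \(K\) indexed by the sets containing \(I\) form a quotient complex \(K_I[n - 1]\), where
\[
  K_I = \bigl[ \Qtr(\{0, \infty\}) \to \Qtr(\PP^1) \bigr] \simeq M^c(\Gm).
\]
Take toric coordinates \(z_1, \ldots, z_{n - 1}, u\) on the chart \(\Aff^{n - 1} \times \Gm\) around the open orbit of \(D_I\). Restricting to this chart, we see that \(K \to K_I[n - 1]\) is the product of the boundary maps along the hyperplanes \(z_j = 0\). Hence it sends \(\xi = \pm \{z_1, \ldots, z_{n - 1}, u\}\) to \(\pm \{u\}\).

By~\eqref{equation:orbit} and the assumption on the edges, \(u^m = 1\) on \(B \cap D_I\) for some \(m > 0\). The class \(m \{u\}\) is represented by the curve \(s = u^m\), where \(s\) is the coordinate on the algebraic interval \(\PP^1 \setminus \{1\}\) with end points \(0\) and \(\infty\). This curve is a finite correspondence from the interval to \(D_I \setminus B\). So \(\{u\}\) maps to zero in \(N_I\).

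Since \(B\) contains no fixed point, \(N_I = 0\) for \(|I| = n\). It follows that \(\bar{\xi}\) lifts to the subcomplex \(L \subset N\) formed by the terms with \(|I| \leqslant n - 2\).

\subsection*{The rest vanishes by weights}

We claim that every composite \(\QQ[n] \to L \to M^c(E)[1]\) is zero. Each \(B \cap D_I\) is Tate by~\eqref{equation:orbit}. By Lemma~\ref{lemma:supports}, the motive \(L\) is built from the \(\QQ(1)[b]\) with \(b \leqslant n\) and the \(\QQ(a)[b]\) with \(a \geqslant 2\). Let \(\mathcal{P}\) consist of those of these pieces with \(b \leqslant 2a\), and \(\mathcal{R}\) of those with \(b > 2a\). By (M4) we have \(\Hom(\QQ, \QQ(a)[b]) = 0\) for \(b > 2a\). So Lemma~\ref{lemma:sorting} applies, and gives a triangle \(L' \to L \to L''\).

Suppose that a piece \(\QQ(a)[b] \in \mathcal{R}\) receives a non-zero map from \(\QQ[n]\). Then \(b = n + 1\) by (M4). This excludes \(a = 1\), and it gives \(2a \leqslant n \leqslant 5\). Hence \(a = 2\) and \(n \geqslant 4\). But then \(k\) is totally real, which contradicts (M4). Thus \(\Hom(\QQ[n], L'') = 0\), and every map \(\QQ[n] \to L\) lifts to \(L'\).

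Finally, \(\Hom(\QQ(a)[b], M^c(E)[1]) = 0\) for \(b \leqslant 2a\) by (M2). So \(\Hom(L', M^c(E)[1]) = 0\), which proves the claim and shows that \(\partial \xi = 0\). \qed

\section{Proof of Theorem~\ref{theorem:amenable}}\label{section:proof-amenable}

\subsection{Temperedness}

Replacing \(p\) by \(cp + c'\) with \(c \neq 0\) does not change its smooth models. So part~(1) follows from Theorem~\ref{theorem:tate} and the next lemma.

\begin{lemma}\label{lemma:faces}
  Let \(p\) be as in Theorem~\ref{theorem:amenable}. Then some \(cp + c'\) satisfies the assumptions of Theorem~\ref{theorem:tate}.
\end{lemma}

\begin{proof}
  If \(Fy + G\) divides \(p_{\delta}\), then \(F\) and \(G\) divide the polynomials of proper faces of \(\delta\). By (A1) and induction on \(\dim \delta\), every irreducible factor \(q\) of \(p_{\delta}\) therefore has width one, say \(q = Fy + G\) with \(F\) and \(G\) coprime.

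  Let \(k_0\) be the field generated by the roots of the edge polynomials, and scale \(q\) so that one vertex coefficient is \(1\). The edge polynomials of \(q\) divide those of \(p\), so all vertex coefficients of \(q\) lie in \(k_0\). By induction \(F\) and \(G\) are constant multiples of polynomials over \(k_0\), and hence \(q\) is defined over \(k_0\). The origin is the only interior lattice point of \(\Delta\), so in the same way some \(cp + c'\) is defined over \(k_0\).

  If \(n \leqslant 3\), each \(Z_{\delta}\) is a finite set or a union of rational curves. It is therefore Tate over a sufficiently large number field.

  Let \(n = 4\), and let \(k\) be a totally real field of definition. By (A4) for the edges, their roots are real. So they equal \(\pm 1\), and \(k_0 = \QQ\). For a factor of a facet polynomial, the finite set \(\{F = G = 0\}\) in (A4) is then Galois-stable and consists of real points. Its points are thus totally real, and after enlarging \(k\) we may assume that they are \(k\)-points. We show that every union of components of \(Z_{\delta}\) is Tate over \(k\). This is clear for edges.

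  If \(\dim \delta = 2\), a component is isomorphic to \(\Gm\) minus the roots of \(FG\), which are among \(\pm 1\). Distinct components meet in \(k\)-points by (A4), and the assertion follows.

  If \(\dim \delta = 3\), a component decomposes as
  \[
    \bigl( \Gm^2 \setminus \{FG = 0\} \bigr) \sqcup \bigl( \{F = G = 0\} \times \Gm \bigr).
  \]
  It is Tate, because \(\{F = 0\}\) and \(\{G = 0\}\) are Tate by the previous cases and meet in \(k\)-points. Three components meet in \(k\)-points, and two components \(S\), \(S'\) meet in \(k\)-rational curves. By (A3) the curve \(\overline{S} \cap \overline{S'} \subset \PP_{\delta}\) is smooth, so it remains to check that each puncture \(P\) of \(S \cap S'\) is a \(k\)-point. We have \(P \in Z_{\tau}\) for a proper face \(\tau \subset \delta\), and there is nothing to prove if \(\tau\) is an edge. Otherwise \(\overline{S}\) and \(\overline{S'}\) each contain a component of \(Z_{\tau}\) through \(P\). These two components are distinct, since \(\overline{S} \cap \overline{S'}\) is smooth at \(P\). So \(P\) is a \(k\)-point by (A4) for \(\tau\).
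\end{proof}

\subsection{Compactification}\label{subsection:compactification}

By~\cite[Section~2.2]{Bat} there is a projective toric crepant morphism \(X \to \PP_{\Delta}\), where \(X\) is \(\QQ\)-factorial, terminal, and smooth in codimension \(3\). If \(p\) is strictly amenable, we take \(X\) smooth. In any case only fixed points can be singular, and they lie in \(D \setminus B\). The sections \(\sigma\) and \(t\) are anticanonical, and \(\divisor(t) = -\divisor(\Omega)\) for \(\Omega = \bigwedge d x_i / x_i\).

\begin{lemma}\label{lemma:blow-up}
  Blow up a smooth component of the base locus, divide \(\sigma\) and \(t\) by the equation of the exceptional divisor, and repeat. At every stage \(\divisor(t) = -\divisor(\Omega)\), the base locus has pure codimension \(2\), and \(t\) has multiplicity \(1\) along each of its components. The process cannot continue indefinitely.
\end{lemma}

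\begin{proof}
  The pair \((X, D)\) is log canonical, and its log canonical centres are the strata of \(D\). So if \(\Omega\) has a pole along a divisor \(G\) over \(X\), then the centre of \(G\) is a stratum. This centre is not contained in \(B\), and \(p\) has a pole along \(G\). In particular, \(\Omega\) is regular on a smooth model \(Y\), as observed in~\cite{DvdK}.

  Let \(Z\) be a component of the base locus at some stage, and let \(G\) be the divisor obtained by blowing up its generic point. As \(Z\) lies over \(B\), we have \(0 \leqslant \ord_G \Omega = 1 - \mult_Z t\). Hence \(\mult_Z t = 1\), \(\ord_G \Omega = 0\) and \(\ord_G p \geqslant 0\). The new section \(t\) does not vanish along \(G\), and the first assertions follow by induction.

  Since \(\ord_G p \geqslant 0\), the divisor \(G\) has a centre on \(Y\). A regular top form vanishes along every exceptional divisor over a smooth variety, so \(G\) is one of the finitely many components of \(Y \setminus T\). This bounds the number of steps.
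\end{proof}

Suppose that all components of the base locus are smooth at every stage. Then the process ends with an empty base locus, and \(f = \sigma / t\) is the required compactification. We check this in the two cases of Theorem~\ref{theorem:amenable}(2).

\emph{The case \(n \leqslant 3\).} Only \(n = 3\) needs an argument. By~\eqref{equation:orbit}, a component of \(B\) is either a component of \(\overline{Z}_{\delta}\) for a facet \(\delta\), or a fibre of a toric surface over a point of \(Z_{\delta}\) for an edge \(\delta\). Both are smooth, the former by (A3). Strict transforms of smooth curves are smooth. A new base curve lies in the intersection of \(\{t = 0\}\) with the exceptional ruled surface. This intersection has degree \(1\) on the rulings, so its components are a section and some rulings.

\emph{The case when \(p\) is transverse to the boundary.} We claim that at each base point there are formal coordinates \(z_1, \ldots, z_s, u_1, u_2, \ldots\) such that, up to units,
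\begin{equation}\label{equation:monomial}
  t = z_1 \cdots z_s, \qquad \sigma \equiv u_1^{m_1} \cdots u_r^{m_r} \pmod{t}.
\end{equation}
On \(X\), let \(O = \{z_1 = \cdots = z_s = 0\}\) be the orbit through the point. Choose coordinates \(y_j\) on \(O\) in which \(\sigma|_O\) is a unit times \(\prod y_j^{m_j}\). The divisor \(\{z_i = 0\}\) maps onto some \(\PP_{\delta}\). By transversality on \(\PP_{\delta}\), the restriction of \(\sigma\) to this divisor is a unit times \(\prod_j u_{ij}^{m_j}\), where \(u_{ij}|_O = y_j\). By Weierstrass preparation we may assume that \(u_{ij} - y_j\) does not involve \(y_j\). Unique factorisation on \(\{z_i = z_{i'} = 0\}\) shows that \(u_{ij}\) and \(u_{i'j}\) agree there, and so do the units. Hence they are restrictions of power series \(u_j\) and of a single unit, which gives~\eqref{equation:monomial}.

The form~\eqref{equation:monomial} persists in both charts of the blow-up of \(\{z_i = u_j = 0\}\). Smooth components of the base locus and of \(\{t = 0\}\) are locally coordinate subspaces, and so are their strict transforms. A new component of the base locus is a component of the transverse intersection of the exceptional divisor with a component of \(\{t = 0\}\). Thus all components remain smooth, and Theorem~\ref{theorem:amenable} is proved. \qed

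\appendix
\section{Proof of Proposition~\ref{proposition:example}}\label{appendix:example}

Put \(v = 1 + y + z + yw\) and \(q = (1 - x)^2 + (1 + x)(z + w)\). The polynomial \(p = v^2 q / (xyzw)\) has the symmetry \((y, z, w) \mapsto (y^{-1}, w, z)\).

\subsection{Strict amenability}

Denote the exponents of \(x, y, z, w\) by \(i, j, k, l\). The table lists the facets of the Newton polytope of \(v^2 q\), with the truncations of \(v\) and \(q\) up to monomials.
\[
  \small
  \begin{array}{l|l|l||l|l|l}
    \text{facet} & v & q & \text{facet} & v & q \\ \hline
    i = 0 & v & 1 + z + w & j + k = 3 & y + z + yw & 1 + x \\
    i = 2 & v & 1 & l - j = 1 & 1 + z + yw & 1 + x \\
    j = 0 & 1 + z & q & k + l = 3 & z + yw & (1 + x)(z + w) \\
    j = 2 & 1 + w & q & i + j + k = 4 & y + z + yw & x + z \\
    k = 0 & 1 + y + yw & q|_{z = 0} & i + l - j = 2 & 1 + z + yw & x + w \\
    l = 0 & 1 + y + z & q|_{w = 0} & i + k + l = 4 & z + yw & x + z + w
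  \end{array}
\]
All facets are at distance \(1\) from \((1, 1, 1, 1)\), so \(\Delta\) is reflexive. The slices \(i = 0\) and \(i = 1\) equal the Newton polytope \(\Pi\) of \(v^2 (1 + z + w)\), and the slice \(i = 2\) is that of \(v^2\). Every lattice point of these two polytopes occurs in the corresponding product, which gives (A1). The edge polynomials are \((1 - x)^2\) and powers of \(1 + u\), where \(u\) is the coordinate along the edge. This gives (A2).

The threefold \(\PP_{\Pi}\) is smooth apart from two nodes. Take a projective small toric resolution, multiply it by \(\PP^1\), and blow up in turn the three invariant surfaces which produce the last three facet normals. The result \(X\) is a projective crepant resolution of \(\PP_{\Delta}\) whose rays are exactly the twelve facet normals. Thus the two-dimensional faces of the dual polytope have no lattice points other than their vertices. They are unimodular triangles and unit parallelograms, so each \(\PP_{\delta}\) is smooth away from its fixed points.

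For the facet \(i = 2\) and the six facets on the right, \(\overline{Z}_{\delta}\) consists of hyperplanes in distinct factors of a product of projective spaces. By symmetry it remains to consider the facets \(i = 0\), \(j = 0\) and \(l = 0\), where \(\overline{Z}_{\delta}\) has two components. The only singular truncations of the factors are \((1 - x)^2\) and \((1 + x)(z + w)\), and at their singular points the factor has a non-zero normal derivative. So the components are smooth. In the affine chart at the vertex \(0\) their intersections are, respectively,
\begin{gather*}
  \{z = -1 - w, \ y (1 + w) = w\}, \qquad \{z = -1, \ (1 + x) w = x (3 - x)\}, \\
  \{z = -1 - y, \ (1 + x) y = x (x - 3)\}.
\end{gather*}
These are smooth curves, rational over \(\QQ\). On an orbit outside this chart, the two truncations either have no common zero or are binomials in independent coordinates. The one exception is the edge \(\{i = k = 0, \, j = 2\}\) of the facet \(i = 0\), and the symmetry moves it into the chart.

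On two-dimensional faces the pairs of components are, up to symmetry, binomials in independent coordinates, or \(1 + z\) together with one of \(1 + z + w\), \(1 + y + z\) and \(q|_{w = 0}\). They meet transversally in rational points. Finally, each factor can be written in the form required by (A4) with \(\{F = G = 0\}\) empty. This proves (A3) and (A4).

\subsection{Non-existence of a compactification}

We use three results of birational geometry.
\begin{itemize}
\item A variety with canonical singularities has a projective crepant \(\QQ\)-factorial terminal model (see~\cite[Corollary~1.4.3]{BCHM}).
\item Two \(\QQ\)-factorial terminal varieties which are projective and birational over a base, and have relatively nef canonical classes, are connected by flops over this base (see~\cite[Theorem~1]{Kaw}).
\item A flop of terminal threefolds preserves the analytic types of the singular points (see~\cite[Theorem~2.4]{Kol}).
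\end{itemize}

The closure of \(\{z = v = 0\}\) in \(X\) is a smooth component of the base locus, of multiplicity \(2\). Blow it up, and then blow up the intersection of the exceptional divisor with the strict transform of \(\{z = 0\}\). Call the result \(X'\), and put
\[
  \Gamma = \{\sigma = \lambda t\} \subset X' \times \Aff^1_{\lambda}.
\]
By Lemma~\ref{lemma:blow-up} the hypersurface \(\Gamma\) is smooth in codimension \(1\), hence normal. By adjunction \(\Omega\) generates its canonical sheaf. Since \(\Omega\) is regular on smooth models, \(\Gamma\) has canonical singularities.

There is a chart of \(X'\) with coordinates \(x, v, s, w\), where \(z = s v^2\). In this chart \(p = q / (xysw)\), so \(\Gamma\) is given by
\[
  a^2 + b v^2 = c w, \qquad \text{where} \quad a = 1 - x, \quad b = (1 + x) s, \quad c = \lambda x y s - 1 - x.
\]
The functions \(a, b, c, v, w\) are coordinates near the curve \(C = \{a = c = v = w = 0, \ b \neq 0\}\). On this curve \(\lambda = -4 / b\), so \(C\) dominates \(\Aff^1\), and the general fibre of \(\Gamma\) has a node on \(C\). At the generic point of \(C\) the variety \(\Gamma\) is terminal. It is also factorial there, by Nagata's criterion: the element \(w\) is prime because \(a^2 + b v^2\) is irreducible over \(\mathbb{C}(b)\), and inverting \(w\) gives a localisation of a polynomial ring. Hence a crepant \(\QQ\)-factorial terminal model \(\Gamma' \to \Gamma\) is an isomorphism over this point, and the general fibre of \(\Gamma' \to \Aff^1\) is singular.

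Suppose that \(\W\) is a weak log Calabi--Yau compactification of \(p\). Both \(\W \setminus \W_0\) and \(\Gamma'\) have trivial canonical class, so they are connected by flops over \(\Aff^1\). On a general fibre each of these is an isomorphism or a flop of terminal threefolds. So the general fibre of \(\W\) is singular, a contradiction. \qed

\begin{thebibliography}{DHKOP23}
\small

\bibitem[Bat94]{Bat}
V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bon10]{Bon}
M.~Bondarko, \emph{Weight structures vs. \(t\)-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

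\bibitem[Bor74]{Bor}
A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[dS16]{dS}
G.~da~Silva~Jr., \emph{On the arithmetic of Landau--Ginzburg model of a certain class of threefolds}, arXiv:1601.00990.

\bibitem[DHKOP23]{DHKOP}
C.~Doran, A.~Harder, L.~Katzarkov, M.~Ovcharenko, V.~Przyjalkowski, \emph{Modularity of Landau--Ginzburg models}, arXiv:2307.15607.

\bibitem[DK11]{DK}
C.~Doran, M.~Kerr, \emph{Algebraic \(K\)-theory of toric hypersurfaces}, Commun. Number Theory Phys. \textbf{5} (2011), 397--600.

\bibitem[DvdK98]{DvdK}
J.~Duistermaat, W.~van~der~Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. \textbf{9} (1998), 221--231.

\bibitem[GKS24]{GKS}
V.~Golyshev, M.~Kerr, T.~Sasaki, \emph{Ap\'ery extensions}, J. Lond. Math. Soc. (2) \textbf{109} (2024).

\bibitem[GM04]{GM}
A.~Goncharov, Yu.~Manin, \emph{Multiple \(\zeta\)-motives and moduli spaces \(\overline{\mathcal{M}}_{0,n}\)}, Compos. Math. \textbf{140} (2004), 1--14.

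\bibitem[Kaw08]{Kaw}
Y.~Kawamata, \emph{Flops connect minimal models}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 419--423.

\bibitem[Kol89]{Kol}
J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[Lev93]{Lev}
M.~Levine, \emph{Tate motives and the vanishing conjectures for algebraic \(K\)-theory}, in: Algebraic \(K\)-theory and algebraic topology, Kluwer, 1993, 167--188.

\bibitem[MVW06]{MVW}
C.~Mazza, V.~Voevodsky, C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2}, Amer. Math. Soc., 2006.

\bibitem[Ovc26]{Ovc}
M.~Ovcharenko, \emph{On Arithmetic Mirror Symmetry for smooth Fano fourfolds}, arXiv:2604.26592.

\bibitem[Prz16]{Prz}
V.~Przyjalkowski, \emph{Calabi--Yau compactifications of toric Landau--Ginzburg models for smooth Fano threefolds}, arXiv:1609.09740.

\bibitem[RV99]{RV}
F.~Rodriguez~Villegas, \emph{Modular Mahler measures I}, in: Topics in number theory, Kluwer, 1999, 17--48.

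\bibitem[Voe00]{Voe}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 188--238.

\bibitem[Wil08]{Wil}
J.~Wildeshaus, \emph{Notes on Artin--Tate motives}, arXiv:0811.4551.

\end{thebibliography}

\end{document}
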